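\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\def\C{{\bf C}}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\g{\gamma}
\def\eps{\epsilon}
\def\m{\mathfrak m}
\def\F{\mathcal F}
\def\B{\mathcal B}
\def\tv{\pitchfork}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\STr}{STr}
\DeclareMathOperator{\Hom}{Hom}
\def\Proof{\medskip\noindent{\bf Proof.} }

\begin{document}

\title{Uniqueness of Orbifold Jacobian Frobenius Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaufmann described the $G$--Frobenius algebras of a singularity with symmetries as the solutions of a system of cocycle equations. We determine the finite orthogonal groups for which the solution is always unique up to discrete torsion and parity. They are the groups all of whose non--trivial isotropy groups contain a generalized reflection, and they include the finite Coxeter groups and their iterated wreath products with symmetric groups. For these groups the solutions of a given parity form a torsor under $H^2(G,\C^*)$. For every other group there are continuous families of solutions. We also disprove the uniqueness conjecture of Basalaev, Takahashi and Werner.
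\end{abstract}

\maketitle

\section*{Introduction}

Let $f$ be a function with an isolated critical point which is invariant under a finite linear group $G$. The corresponding Landau--Ginzburg orbifold has one sector for each $g\in G$, namely the Milnor ring of $f$ restricted to the fixed space of $g$. The sum of the sectors should be a $G$--Frobenius algebra, and one would like to know to what extent the axioms fix its multiplication.

For quasi--homogeneous $f$, Kaufmann [K1, Theorem 5.4] identified the possible structures with compatible pairs of cocycles, one with values in the Milnor ring and one with values in the ground field. This gives equations for the structures, but leaves open how many solutions there are. Two ambiguities are always present. One can change the parities of the sectors by an element of $\Hom(G,\Z/2\Z)$, and one can twist by discrete torsion, that is by an element of $H^2(G,\C^*)$ [K3].

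We decide when these are the only ambiguities. Call an element of a real linear group an isotypic reflection if it acts as a reflection on one irreducible summand and on its Galois conjugates, and trivially on all other summands. Our main result, Theorem \ref{main}, says the following. {\em For a finite group $G\subset O(V)$, the structure is unique up to parity and discrete torsion for all invariant isolated singularities on the spaces $V_\C\oplus\C^m$ if and only if every non--trivial isotropy group of $G$ contains an isotypic reflection.} In this case there are exactly $|H^2(G,\C^*)|$ structures of each parity, whatever the function is, and neither quasi--homogeneity nor a grading is needed. In the opposite case there are families of arbitrarily large dimension. A complex linear group $G\subset GL(U)$ is covered by passing to $U\oplus U^*$.

Uniqueness was known in two situations. Kaufmann proved it for naturally graded algebras over the symmetric groups, in particular for symmetric powers [K2]. Basalaev, Takahashi and Werner proved it for invertible polynomials with diagonal symmetries, under axioms which also fix the discrete torsion and require an extension to the maximal diagonal group [BTW]. They conjectured that their axioms determine the invariant subalgebra for every polynomial. We give a counterexample in the last section. A different line of work computes one particular multiplication, the cup product of Hochschild cohomology; see [Sh, HLL, BT] for diagonal groups and [BI] for Fermat polynomials with non--abelian groups. Here the question is what other multiplications the axioms allow.

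The proof of uniqueness develops the idea of [K2] of generating all sectors by transversal products of transpositions. We replace the transpositions by the reflections of a chain of Coxeter groups and use the normal form of Lewis and Reiner for reflection factorizations [LR]. For the converse we deform the multiplication along certain sets of triples of group elements. The main work is to show that a group without such sets contains an isotypic reflection. This is a statement about the codimension order on $G$, whose atoms were studied in [SW, FG] in connection with skew group algebras.

The converse has two limitations. The deformations which prove it need not respect the grading by weights. We exhibit graded ones as well, but we do not classify the groups for which just the graded structures are unique. Secondly, for a representation $U$ which is not orthogonal we obtain non--uniqueness on $U\oplus U^*\oplus\C$, and make no claim about $U$ itself.

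\section{$G$--Frobenius structures on Jacobian algebras}

\subsection{Notation}
Let $V$ be a Euclidean space and $G\subset O(V)$ a finite group with unit $e$. Every finite subgroup of $O(n,\C)$ is conjugate to the complexification of such a group. We write $V^g$ and $V^H$ for the fixed spaces of an element and of a subgroup, $N_g=(1-g)V$ and $N_H$ for their orthogonal complements, and
$$c(g)=\dim N_g .$$
The same symbols are used for the complexified spaces. An {\em isotropy group} is the stabilizer of a vector. Equivalently, it is a group $G_F=\{g: N_g\subset F\}$ for a subspace $F\subset V$.

We call $g,h$ {\em transversal}, and write $g\tv h$, if $N_g\cap N_h=0$. In this case $ghv=v$ implies $(h-1)v=(g^{-1}-1)v=0$, so that $N_{gh}=N_g\oplus N_h$. Hence $g\tv h$ if and only if $c(gh)=c(g)+c(h)$. A product $g_1\cdots g_k$ is {\em reduced} if $c(g_1\cdots g_k)=\sum c(g_i)$. Any factor of a reduced product can be moved to either end by conjugating the factors it passes. An {\em atom} is an element $\ne e$ which is not a reduced product of two elements $\neq e$. Every element is a reduced product of atoms.

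\subsection{Definition} ([K1])
An even {\em $G$--Frobenius algebra} is a finite dimensional associative unital $\C$--algebra $A=\bigoplus_{g\in G}A_g$ graded by $G$, with an action $\varphi$ of $G$ by automorphisms and an invariant linear form $\eps$ supported on $A_e$, such that
\begin{itemize}
\item[a)] $\eta(a,b)=\eps(ab)$ is non--degenerate,
\item[b)] $\varphi_g(A_h)=A_{ghg^{-1}}$ and $\varphi_g|_{A_g}=id$,
\item[c)] $ab=\varphi_g(b)a$ for $a\in A_g$, $b\in A$,
\item[d)] $\Tr(l_a\varphi_h|_{A_g})=\Tr(\varphi_{g^{-1}}l_a|_{A_h})$ for $a\in A_{[g,h]}$, where $l_a$ is left multiplication.
\end{itemize}
It follows that $A_e$ is central and $\eta$ is symmetric. In the general definition $A$ is a superalgebra with $A_e$ even, c) has the Koszul sign, and there is a character $\chi$ with $\varphi_g^*\eta=\chi_g^{-2}\eta$ and $\varphi_g|_{A_g}=\chi_g^{-1}$. The trace axiom then reads $\chi_h\STr(l_a\varphi_h|_{A_g})=\chi_{g^{-1}}\STr(\varphi_{g^{-1}}l_a|_{A_h})$.

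\subsection{Definition}
Let $f$ be a $G$--invariant holomorphic germ on $(V_\C,0)$ with an isolated critical point. Let $J$ be its Milnor ring, $\m\subset J$ the maximal ideal, and $J_g=J/I_g$ the Milnor ring of $f|_{V^g}$. If $V^g=0$ then $J_g=\C$.

A {\em structure for $f$} is a $G$--Frobenius superalgebra $A$ such that $A_e=J$, with the natural $G$--action and the Grothendieck residue as $\eps$, and such that $A_g\simeq J_g$ as a $J$--module for all $g$. Since $J_g$ is indecomposable, each $A_g$ has a pure parity $\nu(g)\in\Z/2\Z$. An {\em isomorphism} of structures is an isomorphism of $G$--Frobenius superalgebras which is the identity on $J$.

These are the special $G$--Frobenius algebras of [K1, \S5], considered up to the choice of cyclic generators $1_g\in A_g$. The two cocycles are given by $1_g1_h=\g_{g,h}1_{gh}$ and $\varphi_g(1_h)=\varphi_{g,h}1_{ghg^{-1}}$. In [K1] the pairing of $A_g$ with $A_{g^{-1}}$ is a multiple of the residue pairing of $J_g$. We do not assume this, but it holds for all structures that we construct.

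\subsection{Discrete torsion}
For $\alpha\in H^2(G,\C^*)$ the twisted group algebra $\C^\alpha[G]$ is a $G$--Frobenius algebra, with $G$ acting by conjugation. The group $H^2(G,\C^*)$ acts on the isomorphism classes of structures by $A^\alpha=\bigoplus_g A_g\otimes\C^\alpha[G]_g$, see [K3]. For commuting $z,g$ define $b_\alpha(z,g)\in\C^*$ by $\tilde z\tilde g\tilde z^{-1}=b_\alpha(z,g)\tilde g$, using lifts to the central extension with class $\alpha$. Twisting by $\alpha$ multiplies $\varphi_z|_{A_g}$ by $b_\alpha(z,g)$.

\subsection{Definition}
Let $H\subset O(V)$ be finite. An element $t\in H$ is an {\em isotypic reflection of $H$} if it acts as a hyperplane reflection on some irreducible $H$--submodule $R\subset V$, and trivially on each irreducible $H$--submodule whose character is not Galois conjugate to that of $R$.

We call $G$ a {\em reflection tower} if every isotropy group $H\ne\{e\}$ of $G$ contains an isotypic reflection of $H$.

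The module $R$ is absolutely irreducible, because its endomorphisms preserve the line negated by $t$. The property of being a reflection tower does not change when $V$ is replaced by $V^{\oplus a}\oplus\R^m$ with $a\geq1$. Here and below $G$ acts trivially on $\R^m$ and $\C^m$.

\subsection{Theorem}\label{main}
{\em For a finite group $G\subset O(V)$ the following are equivalent.
\begin{itemize}
\item[i)] $G$ is a reflection tower.
\item[ii)] For every $m\ge0$, every invariant germ $f$ on $V_\C\oplus\C^m$ with an isolated critical point and every $\nu\in\Hom(G,\Z/2\Z)$, there are structures for $f$ of parity $\nu$, and $H^2(G,\C^*)$ acts simply transitively on their isomorphism classes.
\item[iii)] Every invariant homogeneous polynomial on $V_\C\oplus\C$ with an isolated critical point has only finitely many isomorphism classes of structures.
\end{itemize}
Suppose that $G$ is not a reflection tower, and let $f_0$ be any invariant germ on $V_\C$ of order at least $3$ with an isolated critical point. Then for $d\ge3$ and $m\ge1$ the germ $f_0+w_1^d+\dots+w_m^d$ has a family of pairwise non--isomorphic even structures parameterized by $\C^{(d-1)^{m-1}}/\pm1$.}

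\subsection{Corollary}\label{complex}
{\em Let $U$ be a complex vector space and $G\subset GL(U)$ a finite group. The structures for all invariant isolated singularities on all spaces $U^{\oplus a}\oplus (U^*)^{\oplus b}\oplus\C^m$, $a+b\geq1$, are unique up to parity and discrete torsion if and only if $(G,U)$ is the complexification of a reflection tower.}

\medskip
The proofs are completed in \ref{end}.

\section{A reference structure}

Both directions of the theorem need one structure to start from. We obtain it by degenerating the semi--simple $G$--Frobenius algebra of an invariant Morse function. For semi--simple $G$--Frobenius algebras see [T], and for invariant Morse approximations see [R].

\subsection{Proposition}\label{ref}
{\em Every $f$ has an even structure $A^0$ with generators $1_g$ for which
\begin{itemize}
\item[1)] $\varphi_g(1_h)=1_{ghg^{-1}}$, and $a\mapsto\eps(a1_g1_{g^{-1}})$ is the residue of $J_g$,
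\item[2)] $1_g1_h=1_{gh}$ if $g\tv h$,
\item[3)] $1_g1_h\in\m 1_{gh}$ if $g,h$ are not transversal and $f$ has order at least $3$,
\item[4)] $1_x1_y1_z=1_{z^{-1}}1_{y^{-1}}1_{x^{-1}}$ if $xyz=e$.
\end{itemize}
Moreover $\Tr(g|_J)=\dim J_g$, and $\Tr(h|_{J_g})=\Tr(g^{-1}|_{J_h})\neq0$ if $g$ and $h$ commute.}

\Proof
Let $F$ be $f$ plus a small invariant polynomial of degree at most $3|G|$, considered on a small invariant ball. The Milnor algebras of the functions $F|_{V^g}$ form vector bundles over the space of these $F$, and their residues vary holomorphically. By interpolation and averaging, the perturbations realize every $H$--invariant $2$--jet at a point with stabilizer $H$. Such a point moves in $V^H$. It takes $\dim V^H$ conditions to make it critical, and one more to make it degenerate, since $V_\C$ has a non--degenerate invariant quadratic form. Thus almost all $F$ are Morse functions.

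Let $F$ be Morse and let $B(v)$ be its Hessian at $v$, viewed as a symmetric operator. Take the direct sum of the group algebras of the stabilizers of the critical points $v$, with basis $e_{v,g}$, where $gv=v$. Put
$$\varphi_k(e_{v,g})=e_{kv,kgk^{-1}},\qquad \eps(e_{v,e})=1/\det B(v).$$
This is an even $G$--Frobenius algebra. Indeed, for $a=e_{v,[g,h]}$ both sides of d) are $1$ if $g$ and $h$ fix $v$ and $0$ otherwise, and the other axioms are clear.

Fix a square root of each non--zero complex number. If $B$ commutes with $g$, or with a subgroup $H$, let $d_g(B)$, or $d_H(B)$, be the product of the chosen square roots of the eigenvalues of $B$ on $N_g$, or on $N_H$. The element
$$1_g=\sum_{v\in V^g}d_g(B(v))\,e_{v,g}$$
identifies the sector of $g$ with the Milnor algebra of $F|_{V^g}$. The identities 1), 2) and 4) hold for these generators.

We now express the products holomorphically in $F$. Let $H=\la g,h\ra$. We claim that
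$$P(B)=d_g(B)d_h(B)d_{gh}(B)/d_H(B)^2$$
is a polynomial in the symmetric $H$--equivariant operator $B$. Write $N_H=\bigoplus U\otimes M_U$, where $U$ runs over the non--trivial complex irreducible representations, and $B=\bigoplus 1\otimes B_U$. Then $P=\prod s_U^{n_U}$, where $s_U$ is the product of the chosen square roots of the eigenvalues of $B_U$ and
$$n_U=\operatorname{codim}U^g+\operatorname{codim}U^h+\operatorname{codim}U^{gh}-2\dim U .$$
Scott's inequality [Sc] states that $n_U\ge0$. If $U\not\simeq U^*$, then $n_U=n_{U^*}$ and $s_Us_{U^*}=\det B_U$. If $U$ is orthogonal, then $n_U$ is even, because $\det(g|_U)=(-1)^{\operatorname{codim}U^g}$. If $U$ is symplectic, then $B_U$ is self--adjoint for a symplectic form $\omega$ on $M_U$. Its eigenvalues then come in equal pairs and $s_U=\operatorname{Pf}(\omega B_U)/\operatorname{Pf}(\omega)$. This proves the claim.

Let $\pi$ be the projection onto $V^H$. For $v\in V^{gh}$ let $M(v)$ be the compression of $\int_0^1B(\pi v+s(v-\pi v))\,ds$ to $V^{gh}\cap N_H$. The gradient of $F$ at $\pi v$ lies in $V^H$, so $M(v)(v-\pi v)=0$ whenever $v$ is critical. At a critical point $v\in V^{gh}$, the determinant of $M(v)$ is therefore $0$ if $v\notin V^H$, and $d_H^2/d_{gh}^2$ if $v\in V^H$. Hence
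$$1_g1_h=\g_{g,h}1_{gh},\qquad \g_{g,h}(v)=P(B(\pi v))\det M(v).$$

This function is holomorphic in $(v,F)$ for all $F$, Morse or not. The rule $(a1_g)(b1_h)=ab\g_{g,h}1_{gh}$ is well defined and satisfies all required identities on a dense set of $F$, and hence for $F=f$. Non--degeneracy follows from 1) and local duality. If $f$ has order at least $3$ then $B(0)=0$, so $\g_{g,h}$ vanishes at $0$ to order at least $(c(g)+c(h)-c(gh))/2$. This gives 3).

Finally, the traces in the last statement are constant in the family, and for Morse $F$ they count fixed critical points. (They are also given by Wall's formula [Wa].) \qed

\subsection{Reduction to even structures}\label{parity}
Let $A$ be any structure. The trace axiom with $h=e$ and $a=1$ gives $\chi_g=(-1)^{\nu(g)}$, since $\Tr(g^{-1}|_J)=\dim J_g$. In particular $\nu$ is a homomorphism. Forget the parity and multiply $\varphi_g|_{A_h}$ by $(-1)^{\nu(g)\nu(h)}$. This is a bijection from the structures of parity $\nu$ to the even ones, and it commutes with discrete torsion. From now on all structures are even.

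\subsection{Lemma}\label{trans}
{\em Let $A$ and $A'$ be structures for $f$.
\begin{itemize}
\item[1)] If $g\tv h$ then $A_gA_h=A_{gh}$.
\item[2)] For every involution $x\in G$ there is a $J$--linear isomorphism $\sigma_x:A_x\to A'_x$ with $\sigma_x(a)\sigma_x(b)=ab$, and it is unique up to sign.
\end{itemize}}

\Proof
Let $\Delta_g=1_g1_{g^{-1}}\in J$, computed in $A^0$. Its annihilator is $I_g$. If $\xi_g$ and $\xi_{g^{-1}}$ are generators of $A_g$ and $A_{g^{-1}}$, then $a\mapsto\eps(a\xi_g\xi_{g^{-1}})$ is a Frobenius form on $J_g$. So $\xi_g\xi_{g^{-1}}$ is a unit multiple of $\Delta_g$. This implies 2), since a unit of $J_x$ has exactly two square roots.

If $g\tv h$ then $\Delta_g\Delta_h=\Delta_{gh}$ by \ref{ref}. Write $\xi_g\xi_h=a\xi_{gh}$ and $\xi_{h^{-1}}\xi_{g^{-1}}=b\xi_{(gh)^{-1}}$. Multiplying these equations shows that $ab\Delta_{gh}$ is a unit multiple of $\Delta_{gh}$. Thus $a$ is a unit. \qed

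\section{Uniqueness for reflection towers}

We use the following facts on finite real reflection groups [Hu]. The group acts simply transitively on the chambers. The pointwise stabilizer of a subspace is generated by reflections. If a set of reflections generates the group, then every reflection is conjugate to one of them.

\subsection{Lemma}\label{step}
{\em Let $t$ be an isotypic reflection of $H$, with module $R$. Let $T$ be its conjugacy class and $W=\la T\ra$.
\begin{itemize}
\item[1)] $W$ acts faithfully on $R$, with $T$ as its set of reflections. The stabilizer $\Gamma$ of a chamber is an isotropy group of $H$, and $H=W\rtimes\Gamma$.
\item[2)] For $u\in T$ and $g\in H$, one has $c(ug)=c(g)-c(t)$ if $R^g\subset R^u$, and $c(ug)=c(g)+c(t)$ otherwise.
\item[3)] Each $g\in H$ is a reduced product of elements of $T$ and a $W$--conjugate of the image of $g$ in $\Gamma$.
\item[4)] There is a homomorphism $H\to\{\pm1\}$ which is $-1$ on $T$ and $1$ on all other atoms.
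\end{itemize}}

\Proof
Galois conjugate representations have fixed spaces of the same dimensions. So $c(g)$ is $c(t)\operatorname{codim}R^g$ plus a function on $H/W$ which vanishes on $W$. This gives faithfulness. The group $\Gamma$ is the stabilizer of the sum of a $\Gamma$--orbit inside the chamber, and 1) follows.

If $R^g\not\subset R^u$, then $u$ and $g$ are transversal on $R$. Otherwise $R^{ug}\supset R^g$, and the determinant shows that the dimension goes up by one. This is 2).

By 2) we can split off elements of $T$ until the remaining factor fixes a vector inside some chamber. That factor is $W$--conjugate to an element of $\Gamma$, which proves 3). For 4) send $w\gamma$ to $\det(w|_R)$ and use 3). \qed

\subsection{Notation}\label{levels}
For the rest of this section $G$ is a reflection tower. Iterating the lemma gives isotropy groups
$$G=\Gamma_1\supset\Gamma_2\supset\dots\supset\Gamma_{r+1}=\{e\},\qquad \Gamma_j=W_j\rtimes\Gamma_{j+1},$$
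where $W_j$ is a reflection group on $R_j$ with set of reflections $T_j$. Let $G_j=W_1\cdots W_j$ be the kernel of the retraction $G\to\Gamma_{j+1}$. A {\em letter of level $j$} is a $G$--conjugate of an element of $T_j$. By \ref{step} 3) and induction, for every $j$:
\begin{equation}\label{fact}
\parbox{0.8\textwidth}{each $g\in G$ is a reduced product of letters of level $<j$ and a $G_{j-1}$--conjugate of the image of $g$ in $\Gamma_j$.}
\end{equation}

Let $A,A'$ be structures for $f$ and put $\Lambda_g=\Hom(A_g/\m A_g,A'_g/\m A'_g)$. The group $G$ acts on the sum of these lines. If $z$ commutes with $g$, let $\theta(z,g)$ be the scalar by which it acts on $\Lambda_g$. The trace of $\varphi_z$ on $A_g$ is its eigenvalue on $A_g/\m A_g$ times $\Tr(z|_{J_g})$. As in [K1], the trace axiom, together with \ref{ref}, therefore gives
\begin{equation}\label{sym}
\theta(z,g)=\theta(g^{-1},z).
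\end{equation}

\subsection{Proposition}\label{compare}
{\em If $\theta(z,x)=1$ for every letter $x$ and every $z$ commuting with $x$, then $A\simeq A'$.}

\Proof
The map $\varphi'_z\sigma_x\varphi_z^{-1}$ equals $\pm\sigma_x$, and the sign is $\theta(z,x)$. So the $\sigma_x$ can be chosen $G$--equivariantly. Choose generators $\xi_x\in A_x$ for the letters and put $\xi'_x=\sigma_x(\xi_x)$. A word in the letters then has a value in $A$ and a value in $A'$.

We prove by induction on $j$ that the two values agree for all words in letters of level $\le j$ with product $e$. By \eqref{fact} and \ref{trans}, the values of the words in these letters span the sectors of $G_j$ over $J$. A linear combination of them vanishes if and only if it pairs to zero with all others. The assertion for $j$ thus says that the $\sigma_x$ extend to an isomorphism
$$\iota_j:\bigoplus_{g\in G_j}A_g\to\bigoplus_{g\in G_j}A'_g$$
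of $J$--algebras, which is automatically $G$--equivariant. For $j=r$ this is the proposition, and for $j=0$ it is trivial. Assume that $\iota_{j-1}$ exists.

\smallskip
{\sc Claim.} If $x,x'$ are letters of level $j$ and $k=xx'\in G_{j-1}$, then $\iota_{j-1}(\xi_x\xi_{x'})=\xi'_x\xi'_{x'}$.

\smallskip
This is clear if $x=x'$. Otherwise let $i<j$ be minimal with $k\in G_i$, and denote images in $\Gamma_i$ by a bar. Let $W'\subset W_i$ be the pointwise stabilizer of $R_i^{\bar k}$. It is a reflection group containing $\bar k\neq e$. It is normalized by $\bar x$ and $\bar x'$, since they invert $\bar k$. Each of $\bar x,\bar x'$ is conjugate to an element of $\Gamma_{i+1}$. So it stabilizes a chamber of $W_i$, and hence a chamber of $W'$. Choose chambers $C,C'$ of $W'$ stabilized by $\bar x,\bar x'$ respectively, with the least possible number $n$ of separating hyperplanes. Then $n>0$, as $\bar k$ stabilizes no chamber. We use lexicographic induction on $(i,|W'|,n)$.

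Let $t\in W'$ be the reflection in a wall of $C$ which separates it from $C'$. By \ref{step} 2) the product $\bar k=t\cdot t\bar k$ is reduced. By \eqref{fact} there is then a letter $y$ of level $i$ with $\bar y=t$ and a reduced product $k^{-1}=k'y$ in $G_{j-1}$. So $A_{k^{-1}}=A_{k'}\xi_y$. For $b\in A_{k'}$, the symmetry of $\eta$ and twisted commutativity give
$$\eps(\xi_x\xi_{x'}\,b\,\xi_y)=\eps\bigl(\varphi_y(\xi_x)\xi_{x'}\cdot\varphi_{x'}(\xi_y)b\bigr),$$
and the same holds in $A'$. Hence the claim for $(x,x')$ follows from the claim for $(yxy,x')$. The image of the new product is $t(\bar xt\bar x)\bar k\in W'$. Therefore either $i$ decreases, or $W'$ gets smaller, or $W'$ is unchanged. In the last case $n$ decreases, since $t\bar xt$ stabilizes $tC$. The claim follows.

\smallskip
Now take a word in letters of level $\le j$ with product $e$. A Hurwitz move $(y,z)\mapsto(yzy^{-1},y)$ on adjacent letters, or its inverse, multiplies its two values by the same unit of $J$. Use such moves to bring the letters of level $<j$ to the right. The remaining letters map to reflections of $W_j$ with product $e$. By [LR, Corollary 1.4], such a tuple of reflections is Hurwitz equivalent to one of the form $(t_1,t_1,t_2,t_2,\dots)$. Performing the same moves on our word, we get a word which consists of pairs as in the claim followed by letters of lower level. Its two values agree. \qed

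\subsection{Proposition}\label{cocycle}
{\em For any two structures $A,A'$ there is an $\alpha\in H^2(G,\C^*)$ with $b_\alpha(z,x)=\theta(z,x)$ for every letter $x$ and every $z$ commuting with $x$.}

\Proof
We use induction on $r$. Write $G=W\rtimes\Gamma$ and $T=T_1$. We first construct a central extension of $W$ from commuting left and right operators, by the device familiar from Hecke algebras [Hu, Chapter 7].

For $g\tv h$, multiplication gives an isomorphism $\Lambda_g\otimes\Lambda_h\simeq\Lambda_{gh}$ by \ref{trans}. For $t\in T$ choose $\sigma_t$ and let $\ell_t\in\Lambda_t$ be its class. The group $G$ permutes the $\ell_t$ up to sign. Define an involution $\lambda_t$ of $\bigoplus_{g\in W}\Lambda_g$ as follows. If $c(tg)>c(g)$, it maps $\Lambda_g$ to $\Lambda_{tg}$ by left multiplication with $\ell_t$, and $\Lambda_{tg}$ to $\Lambda_g$ by the inverse map. Define $\rho_t$ in the same way by right multiplication.

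We claim that $\lambda_t$ and $\rho_u$ commute. As they are involutions, it suffices to check this on one line in each orbit $\{g,tg,gu,tgu\}$. Choose $g$ with $c(g)$ minimal in its orbit and put $g'=tgu$. By \ref{step} 2), $c(g')$ is $c(g)+2c(t)$ or $c(g)$. In the first case the claim is associativity.

In the second case the four products $tg=g'u$ and $gu=tg'$ are reduced. For generators $a\in A_g$, $b\in A_{g'}$, $\xi_t\in A_t$ and $\xi_u\in A_u$, there are units $p,q\in J$ with
$$\xi_ta=p\,b\xi_u,\qquad a\xi_u=q\,\xi_tb .$$
Computing $\xi_ta\xi_u$ in two ways gives $p\xi_u^2\equiv q\xi_t^2$ modulo $I_{g'}$. Moreover $\xi_t^2\notin I_{g'}$. Indeed, $A_{g'^{-1}}\xi_t$ and $\xi_tA_{g'}$ are the full sectors of $(tg')^{-1}$ and $tg'$, so their product is not zero. Thus $q/p$ modulo $\m$ is determined by $\xi_t^2$ and $\xi_u^2$. It therefore agrees with the corresponding quotient $q'/p'$ in $A'$, formed with $\sigma_t(\xi_t)$ and $\sigma_u(\xi_u)$. The maps $\rho_u\lambda_t$ and $\lambda_t\rho_u$ from $\Lambda_g$ to $\Lambda_{g'}$ are given by $p'/p$ and $q'/q$ modulo $\m$, so they are equal.

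Let $\tilde W$ be the group generated by the $\lambda_t$ and the scalars. It maps onto $W$. An element of the kernel preserves every line and commutes with the $\rho_u$, so it is a scalar. Hence $\tilde W$ is a central extension of $W$ by $\C^*$, and evaluation at $1\in\Lambda_e$ identifies it with $\coprod_{w\in W}(\Lambda_w\setminus0)$.

The action $\varphi$ of $G$ on $\bigoplus\Lambda_w$ normalizes $\tilde W$, and this identification is equivariant. Twisted commutativity gives $\lambda_t\lambda_u\lambda_t(1)=\varphi_t(\ell_u)$ for $t,u\in T$. So an element of $W$ acts on $\tilde W$ as conjugation by its lifts.

Let $\tilde\Gamma$ be the central extension given by induction for the restrictions of $A,A'$ to $\Gamma$. Let $\alpha$ be the class of $\tilde W\rtimes\tilde\Gamma$ with the two copies of $\C^*$ identified. By construction $b_\alpha(z,w)=\theta(z,w)$ for all $w\in W$ and all $z\in G$ commuting with $w$. This settles the letters of level $1$.

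Any other letter is conjugate to a letter $x\in\Gamma$. If $z=w\gamma$ commutes with $x$, then so do $w\in W$ and $\gamma\in\Gamma$. We have $b_\alpha(\gamma,x)=\theta(\gamma,x)$ by induction, and by \eqref{sym}
$$b_\alpha(w,x)=b_\alpha(x^{-1},w)=\theta(x^{-1},w)=\theta(w,x).$$
Both functions are multiplicative in $z$, which finishes the proof. \qed

\subsection{Corollary}\label{torsor}
{\em For a reflection tower, $H^2(G,\C^*)$ acts simply transitively on the isomorphism classes of even structures for any $f$.}

\Proof
There is a structure by \ref{ref}. Given $A,A'$, take $\alpha$ from \ref{cocycle}. Then $A^\alpha\simeq A'$ by \ref{compare}.

If $A^\alpha\simeq A$, then $b_\alpha=1$. The algebras $\C^\alpha[G]$ and $\C[G]$ are structures for the quadratic function $\frac12(v,v)$. They are isomorphic by \ref{compare}, so $\alpha$ is trivial. \qed

\section{Deforming the multiplication}

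\subsection{Definition}
A {\em triple} is an element $(x,y,z)\in G^3$ with $xyz=e$. It is {\em non--degenerate} if no two of its entries are transversal. In particular no entry is then equal to $e$. A set of triples is {\em symmetric} if it is stable under simultaneous conjugation and under replacing $(x,y,z)$ by
$$(y,z,x),\qquad (xyx^{-1},x,z),\qquad (z^{-1},y^{-1},x^{-1}).$$
A {\em closed family} is a non--empty symmetric set $\F$ of non--degenerate triples with the following property. If $(x,y,ab)\in\F$ and $a\tv b$, then
$$y\tv a\ \text{ and }\ (x,ya,b)\in\F,\qquad\text{or}\qquad b\tv x\ \text{ and }\ (bx,y,a)\in\F .$$
We call $G$ {\em tight} if it has no closed family.

\subsection{Proposition}\label{deform}
{\em Let $\F$ be a closed family and let $f_0$ be an invariant germ of order at least $3$ with an isolated critical point. Let $Q$ be the Milnor ring of $w_1^d+\dots+w_m^d$. Every $\delta\in Q$ with $\delta^2=0$ defines a structure $A(\delta)$ for $f_0+w_1^d+\dots+w_m^d$. If $A(\delta)\simeq A(\delta')$ then $\delta'=\pm\delta$.}

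\Proof
Let $A^0$ be the reference structure for $f_0$. Define a trilinear form $\tau$ and a bilinear map $\beta$ on $A^0$ by
$$\tau(a1_x,b1_y,b'1_z)=\begin{cases}a(0)b(0)b'(0)&\text{if }(x,y,z)\in\F,\\0&\text{otherwise,}\end{cases}\qquad \eta(\beta(\cdot,\cdot),\cdot)=\tau .$$
Let $A(\delta)$ be $A^0\otimes Q$ with its $G$--action and its form $\eps$, and with the product
$$(a\otimes q)*(a'\otimes q')=aa'\otimes qq'+\beta(a,a')\otimes\delta qq' .$$

No triple of $\F$ contains $e$, so the module structure over the untwisted sector and the pairing do not depend on $\delta$. The symmetry of $\F$ shows that $\tau$ is cyclic and that $*$ is equivariant and twisted commutative. In the trace axiom the new terms are tensor products with a nilpotent operator on $Q$, so they have trace zero.

As $\delta^2=0$, associativity amounts to
$$\tau(a_1a_2,a_3,a_4)+\tau(a_3a_4,a_1,a_2)=\tau(a_2a_3,a_4,a_1)+\tau(a_4a_1,a_2,a_3).$$
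It suffices to take $a_i=1_{g_i}$ with $g_1g_2g_3g_4=e$. For $i\in\Z/4\Z$ put $n_i=1$ if $g_i\tv g_{i+1}$ and $(g_ig_{i+1},g_{i+2},g_{i+3})\in\F$, and $n_i=0$ otherwise. By \ref{ref} 2) and 3), the equation reads $n_1+n_3=n_2+n_4$. If $n_i=1$, then $n_{i+2}=0$ by non--degeneracy, and $n_{i-1}+n_{i+1}\ge1$ because $\F$ is closed. So both sides are $0$ or both are $1$.

An isomorphism $A(\delta')\to A(\delta)$ sends $1_g$ to $u_g1_g$ for units $u_g$. It preserves the pairing, so $u_gu_{g^{-1}}\equiv1$ modulo $I_g$. Fix $(x,y,z)\in\F$. By \ref{ref} 4) and the symmetry of $\F$,
$$1_x*1_y*1_z=1_{z^{-1}}*1_{y^{-1}}*1_{x^{-1}}=1_x1_y1_z\otimes1+s\otimes\delta=:S(\delta),$$
where $s$ is the socle element of residue $1$ for $f_0$. With $u=u_xu_yu_z$ we obtain
$$S(\delta')=uS(\delta)=u^{-1}S(\delta).$$
So $(u-1)(u+1)S(\delta)=0$. One of $u\pm1$ is a unit, hence $S(\delta')=\pm S(\delta)$. Since $\delta$ and $\delta'$ lie in the maximal ideal of $Q$, this gives $\delta'=\pm\delta$. \qed

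\section{Tight groups are reflection towers}

Throughout this section $G\neq\{e\}$ is tight. Every isotropy group $H$ of $G$ is then tight. Indeed, if a reduced product lies in $H$ then so do its factors, and therefore the $G$--conjugates of a closed family of $H$ would form a closed family of $G$.

Let $c_0$ be the minimum of $c$ on $G\setminus\{e\}$, and put
$$T=\{t: c(t)=c_0\},\qquad W=\la T\ra,\qquad E=\sum_{t\in T}N_t .$$
The elements of $T$ are atoms. We will show that they are isotypic reflections. The {\em weight} of a triple $(x,y,z)$ is $c(x)+c(y)+c(z)$.

\subsection{Lemma}\label{principle}
{\em \begin{itemize}
\item[1)] Let $\B$ be a symmetric set of non--degenerate triples. Suppose that whenever $(x,y,ab)\in\B$ and $a\tv b$, one of $(x,ya,b)$ and $(bx,y,a)$ lies in $\B$. Then $\B$ is empty.
\item[2)] Let $\pi:G\to\Z/2\Z$ be invariant under conjugation and inversion, and additive on transversal pairs. Then $\pi$ is a homomorphism.
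\item[3)] If $z$ is an atom and $z=uv$ with $u,v\ne e$, then $c(u)+c(v)\ge c(z)+2c_0$.
\end{itemize}}

\Proof
The weights of $(x,ya,b)$ and $(bx,y,a)$ are at most that of $(x,y,ab)$, with equality exactly if $y\tv a$, respectively $b\tv x$. So the triples of least weight in $\B$ would form a closed family. This proves 1).

For 2) apply 1) to the triples with $\pi(x)+\pi(y)+\pi(z)=1$. These are non--degenerate. Since $bx=(ya)^{-1}$, the sums for the two new triples add up to the sum for the old one.

For 3) let $\B$ consist of the triples with entries $\neq e$ which have an atom $z$ as an entry and have weight less than $2c(z)+2c_0$. The other two entries are not transversal, because $z^{-1}$ is an atom. Neither of them is transversal to $z$, by the bound on the weight. Let $(x,y,ab)\in\B$ with $a\tv b$. We may assume $a,b\ne e$, so the atom is $x$ or $y$. If it is $x$, then $ya\neq e$, for otherwise the weight would be $2c(x)+2c(a)$. Thus $(x,ya,b)\in\B$. If it is $y$, then $(bx,y,a)\in\B$ in the same way. So $\B$ is empty. \qed

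\medskip
We call the spaces $N_t$ with $t\in T$ {\em points}, and the sums of two different points {\em lines}. Let $p_t$ and $p_L$ be the orthogonal projections onto $N_t$ and onto a line $L$.

\subsection{Lemma}\label{geometry}
{\em \begin{itemize}
\item[1)] Every atom is an involution.
\item[2)] An atom $x$ is transversal to every $t\in T\setminus\{x\}$. If it commutes with $t$, it acts trivially on $N_t$.
\item[3)] A point which meets a line in a non--zero vector lies on that line.
\item[4)] If a line $L$ has $n$ points, then $G_L$ is dihedral of order $2n$, with $T\cap G_L$ as its reflections. Its rotation subgroup acts freely on $L\setminus0$, and
\begin{equation}\label{line}
\sum_{N_t\subset L}p_t=\frac n2\,p_L .
\end{equation}
The same formula holds for the $n'\geq 2$ reflections of a dihedral subgroup, with $n'$ in place of $n$.
\end{itemize}}

\Proof
1) Let $x$ be an atom, $H=G_{N_x}$, and let $u\ne e$ minimize $c$ in $H$. If $u\ne x$, then $x=u\cdot u^{-1}x$ contradicts \ref{principle} 3) for $H$, since $c(u^{-1}x)\le c(x)$. So $x$ is the only minimizer. It also maximizes $c$ on $H$, hence $H=\{e,x\}$.

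2) Applied to $x=t\cdot tx$, \ref{principle} 3) gives $c(tx)\ge c(x)+c_0$. The second statement follows because $N_x$ is the $(-1)$--eigenspace of $x$.

3) Let $t_1\ne t_2$ and $t_3$ be in $T$, and suppose that $F=N_{t_1}+N_{t_2}+N_{t_3}$ has dimension less than $3c_0$. Reduced products in $G_F$ have at most two atoms as factors. So the function which is $1$ on the atoms of $G_F$ and $0$ elsewhere is a homomorphism to $\Z/2\Z$ by \ref{principle} 2). Thus $x=t_1t_2t_3$ is an atom, and $x\in T$ by \ref{principle} 3). From $xt_3=t_1t_2\neq e$ we get $N_{t_3}\subset N_{t_1}+N_{t_2}$.

4) By 2), all atoms of $G_L$ lie in $T$. By the preceding argument they form the complement of a subgroup of index two. That subgroup is inverted by each of them, so it is abelian. Its non--trivial elements have $c=2c_0$, so it acts freely on $L\setminus0$ and is cyclic. The sum of the elements of a non--trivial rotation group vanishes on $L$. Since $t=1-2p_t$, this gives \eqref{line}. \qed

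\medskip
In particular, two different elements $t,u\in T$ commute if and only if $N_t\perp N_u$. If they do not commute, then $L=N_t\oplus N_u$ is a sum of faithful two--dimensional representations of $\la t,u\ra$, and $p_t:N_u\to N_t$ is an isomorphism. The {\em components} of $T$ are those of the graph joining non--commuting elements. Different components span orthogonal subspaces of $E$.

The next lemma does not use tightness.

\subsection{Lemma}\label{criterion}
{\em Let $H\subset O(V)$ be finite and let $t\in H$ be an involution with
\begin{equation}\label{pm}
c(gt)=c(g)\pm c(t)\qquad\text{for all }g\in H .
\end{equation}
Then $t$ is an isotypic reflection of $H$.}

\Proof
We first show that $p_tgp_t$ is symmetric for each $g\in H$. Replacing $g$ by $gt$ only changes its sign, so we may assume $g\tv t$. Put $t'=gtg^{-1}$. Then $N_{t'}=gN_t\subset N_g\oplus N_t=N_{tg}$. By \eqref{pm} for $t'$, we have $c(t'tg)=c(tg)-c(t)$. The kernel of $p_{t'}$ on $V^{t'tg}$ is $V^{tg}$, so $p_{t'}$ maps $V^{t'tg}$ onto $N_{t'}$.

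Given $v\in N_t$, choose $y\in V^{t'tg}$ with $2p_{t'}y=gv$. Then $tgy=t'y=y-gv$, that is
$$(g-1)v+v=(1-g)y+2p_tgy .$$
Comparing the components in $N_g\oplus N_t$, we find that $z=y+v$ is fixed by $g$ and that $2p_t(z-gv)=v$. The equation $2p_{t'}y=gv$ says that $2p_t(z-g^{-1}v)=v$. Hence $p_tgv=p_tg^{-1}v$, as claimed.

The algebra $p_t\R[H]p_t$ thus consists of symmetric operators, so it is commutative and diagonalizable. For an irreducible $R\subset V$, the space $p_tR$ is zero or a simple module over this algebra. So $t$ acts on $R$ trivially or as a reflection.

Let $R,R'$ be two summands on which $t$ is a reflection. The difference $c(gt)-c(g)$ is a sum of $c(t)$ contributions from such summands, each of absolute value at most $1$. By \eqref{pm} they are all equal. So the class function $D(g)=\dim R^g-\dim R'^g$ is constant on the cosets of the normal closure $K$ of $t$. With $n=|H|$, M\"obius inversion gives
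$$\sum_{j\in(\Z/n\Z)^*}(\chi_R-\chi_{R'})(g^j)=\sum_{l\mid n}\mu(l)\,\frac nl\,D(g^l).$$
The right side is constant on the cosets of $K$. The left side has mean zero on each coset, as no Galois conjugate of $R$ or $R'$ has $K$--invariants. So it vanishes, and $\chi_{R'}$ is Galois conjugate to $\chi_R$. \qed

\subsection{Proposition}\label{short}
{\em Every $t\in T$ satisfies \eqref{pm} in $G$, and is therefore an isotypic reflection of $G$.}

\Proof
We use induction on $|G|$, so the proposition is known for all proper isotropy groups. Put $c_E(g)=\dim(1-g)E$. It is enough to prove:
\begin{equation}\label{div}
c_0\text{ divides }c_E(x)\text{ for every atom }x\notin T .
\end{equation}
Indeed, $c_E$ is additive on transversal pairs, so \eqref{div} makes $c_E/c_0$ integer valued. By \ref{principle} 2) its parity is then a homomorphism. Hence $c(gt)-c(g)=c_E(gt)-c_E(g)$ is an odd multiple of $c_0$. Its absolute value is at most $c_0$, which gives \eqref{pm}.

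\medskip
{\sc Case 1: $N_G$ is not spanned by three or fewer points.}

{\em Step 1. Each $t\in T$ acts on each irreducible $W$--submodule trivially or as a reflection.} Let $K_t\subset\operatorname{End}(N_t)$ be the algebra generated by the $p_tp_up_t$ with $u\in T$.

Any $t,u,v\in T$ lie in a proper isotropy group, so \eqref{pm} holds for them in $W'=\la t,u,v\ra$. By \ref{criterion}, the $W'$--summands on which $t$ is non--trivial are Galois conjugates of one irreducible reflection representation of rank at most $3$. The algebra $p_t\R[W']p_t$ is the algebra of functions on the set of their isomorphism classes. There can be several classes only in the types $I_2(n)$ and $H_3$. In these types they are separated by the angles between the root of $t$ and the other roots; in $H_3$ this is because $t$ lies in a subgroup $I_2(5)$. Therefore
\begin{equation}\label{three}
p_t\R[\la t,u,v\ra]p_t\ \text{ is commutative and contained in }K_t .
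\end{equation}
In particular $K_t$ is a commutative algebra of symmetric operators. If $p_tp_u\ne0$, then conjugation by the isomorphism $p_t:N_u\to N_t$ maps $K_u$ into $K_t$. Indeed, it sends the generator $p_up_vp_u$ to $(p_tp_up_vp_up_t)(p_tp_up_t)^{-1}$.

We show by induction on $k$ that $p_tp_1\cdots p_kp_t\in K_t$, where $p_i=p_{t_i}$ and $t_i\in T$. For $k\le2$ this is \eqref{three}. Let $k\geq3$ and $p_tp_1\ne0$.
\begin{itemize}
\item If $p_tp_2\ne0$, then $p_tp_1p_2=\kappa\,p_tp_2$ with $\kappa=(p_tp_1p_2p_t)(p_tp_2p_t)^{-1}\in K_t$.
\item If $p_1p_3\ne0$, then in the same way $p_1p_2p_3\in K_{t_1}p_1p_3$. So $p_tp_1p_2p_3\in K_t\,p_tp_1p_3$.
\item If $p_tp_2=p_1p_3=0$, then $p_tp_1p_2p_3=-\frac12\,p_t\,p_{t_1t_2t_1}\,p_3$.
\end{itemize}
In each case $k$ decreases. So $p_t\R[W]p_t=K_t$, and Step 1 follows as in \ref{criterion}.

{\em Step 2. The components.} Let $T'$ be a component of $T$, let $W'=\la T'\ra$, and let $E'$ be the span of its points. Let $R\subset E'$ be an irreducible $W'$--submodule and $r=\dim R$. By Step 1 and connectedness, every $t\in T'$ acts on $R$ as a reflection. By \ref{geometry} these reflections are distinct, and each product $tu$ has the same order on $R$ as in $G$. They are all the reflections of the image of $W'$. The lifts to $T'$ of a system of simple reflections therefore satisfy the Coxeter relations and generate $W'$. So $W'$ acts faithfully on $R$, as an irreducible Coxeter group of rank $r$.

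The same holds for any other irreducible $R'\subset E'$. Since $r$ reflections generate $W'$, we have $\dim R'\le r$, and equality holds by symmetry. The Coxeter graph is a tree, so $R'$ is determined by the traces of the products of adjacent simple reflections. Each such product is a rotation of prescribed order, and at most one of the orders exceeds $3$. Hence $R'$ is Galois conjugate to $R$. Thus $E'$ is a sum of $c_0$ Galois conjugates of $R$, and $\sum_{t\in T'}p_t$ is the scalar $|T'|/r$ on $E'$.

{\em Step 3. Divisibility.} Let $x\notin T$ be an atom. A pair of components exchanged by $x$ contributes $rc_0$ to $c_E(x)$. It remains to consider a component $T'$ preserved by $x$.

Suppose that $x$ commutes with some $t\in T'$. Then it fixes $N_t$ pointwise. Each irreducible summand $R$ of $E'$ is generated by $R\cap N_t$, so it is preserved by $x$. The action of $x$ on $R$ is the unique operator which induces conjugation by $x$ on $W'$ and fixes the root of $t$. This description is compatible with Galois conjugation. So the $c_0$ summands contribute equally to $c_E(x)$.

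Suppose that $x$ commutes with no element of $T'$. Then the $x$--stable lines $N_t\oplus xN_t$ partition the points of $T'$, and $x$ has trace zero on each of them. By \eqref{line}, $\Tr(x\sum_{t\in T'}p_t)=0$. So $x$ has trace zero on $E'$ and contributes $rc_0/2$. We must show that $r$ is even.

If $r$ is odd, then $W'$ is a Weyl group or of type $H_3$. The latter has $15$ reflections, one of which would commute with $x$. For a Weyl group all summands of $E'$ are isomorphic, so some $x_R\in O(R)$ induces conjugation by $x$ on $W'$. Then $x_R^2=\pm1$, and the sign is $+$ as $r$ is odd. The same trace computation on $R$ gives $\Tr x_R=0$. This is impossible for an involution in odd dimension. So \eqref{div} holds in Case 1.

\medskip
{\sc Case 2: $N_G$ is spanned by three or fewer points.}

Now $E=N_G$ has dimension at most $3c_0$. By \ref{geometry} 2) every atom has $c\le2c_0$. Call an atom {\em medium} if $c_0<c<2c_0$. We assume that there is a medium atom and derive a contradiction. By \ref{geometry} 2) and 3), $\dim E=3c_0$.

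{\em Step 1. No medium atom $x$ commutes with an element $u\in T$.} Otherwise $E^x=\sum_{t\in T}(1+x)N_t$ contains $N_u$ and has dimension strictly between $c_0$ and $2c_0$. Each $(1+x)N_t$ has dimension $c_0$, so it meets $N_u$. If $t$ commutes with $x$, this forces $t=u$. If not, $N_u$ lies on the line $N_t\oplus xN_t$ and so equals its $x$--fixed part $(1+x)N_t$. Thus $E^x=N_u$, which has the wrong dimension.

{\em Step 2. A coloring of $T$.} A reduced product of atoms with an odd number of medium factors is a medium atom, or can be written as $g=tx$ with $t\in T$ and $x$ medium. In the second case $2c_0<c(g)<3c_0$. The only other possible shape of a reduced factorization of $g$ into atoms is then $x'x''$ with both factors medium. This is excluded by \ref{step} 4) in the proper isotropy group $G_{N_g}$, where $t$ is an isotypic reflection. So the parity of the number of medium factors is well defined, and it is a homomorphism by \ref{principle} 2).

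Fix a medium atom $x$. Every $g\in Wx$ then has a medium factor $x'$ and satisfies $c(g)<3c_0$. Suppose that such a $g$ commutes with $u\in T$. If $g$ fixed a non--zero vector of $N_u$, then so would $x'$. Then $N_u\cap x'N_u\ne0$, so $x'$ would commute with $u$, against Step 1. The same applies to $gu\in Wx$. Hence $N_u\subset N_g$ and $c(gu)=c(g)$. This contradicts \eqref{pm} in the proper isotropy group $G_{N_g}$.

Consequently $x$ fixes no $W$--conjugacy class in $T$. We can thus write $T=T^+\sqcup T^-$ with $W$--stable parts exchanged by $x$. Moreover $T$ is connected. Otherwise exactly one or exactly three components would be single points, and $x$ would fix one of them.

{\em Step 3. Counting.} Let the {\em size} $a_L$ of a line be the number of its points in $T^+$. If both colors occur on $L$, they are the two classes of reflections of $G_L$. So $L$ then has $a_L$ points of each color, and if $a_L=1$ its two points are orthogonal.

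The symmetric operator $S=\sum_{t\in T^+}p_t$ commutes with $W$. By \eqref{line} it acts on the points $N_u$, $u\in T^-$, and $N_t$, $t\in T^+$, by the respective scalars
$$\sum_{L\supset N_u,\ a_L\ge2}\frac{a_L}2\qquad\text{and}\qquad 1+\sum_{L\supset N_t,\ a_L\ge2}\Bigl(\frac{a_L}2-1\Bigr).$$
As $T$ is connected, all these scalars are equal to one number $k$. Taking the trace gives $|T^\pm|=3k$. Since $2k$ is an integer, so is $k$. We conclude:
\begin{itemize}
\item[a)] For $u\in T^-$, the lines through $N_u$ of size $\ge2$ have total size $2k$. Hence there are exactly $k$ lines of size $1$ through $N_u$.
\item[b)] For $t\in T^+$, the lines through $N_t$ satisfy $\sum(a_L-1)=3k-1$. Hence exactly $k+1$ of them have size $\ge2$.
\end{itemize}
If $k=1$, then by a) the two--colored lines of size $2$ partition the three points of $T^-$ into pairs, which is absurd. So $k\ge2$.

For $u\in T^-$ let $b(u)$ be the number of lines of odd size $\ge3$ through $N_u$. By a), $b(u)$ is even and $3b(u)\le2k$. A two--colored line $L$ through $N_u$ has exactly one point orthogonal to $N_u$, and this point is in $T^+$ exactly when $a_L$ is odd. So the orthogonal complement $u^\perp$ of $N_u$ in $E$ is a line of size $k+b(u)$.

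By a) with the colors exchanged, each point of $T^+$ lies on at least $k$ of the lines $u^\perp$. For any $k$ of them through one such point, b) gives
$$k(k-1)+\sum b(u)+1\le3k-1 .$$
Thus $k\le3$. If $k=3$ this forces $b(u)=0$ for all $u$, and if $k=2$ the same follows from $3b(u)\le2k$. By b), the lines of size $\ge2$ through a point of $T^+$ are then $k$ lines of size $k$ and one of size $4k-k^2$.

If $k=3$, all of these lines have size $3$, and a) gives $b(u)=2$, a contradiction. If $k=2$, the lines of size $4$ partition the six points of $T^+$, again a contradiction. So there is no medium atom, and \eqref{div} holds. \qed

\subsection{Proof of Theorem \ref{main} and Corollary \ref{complex}}\label{end}
Statement i) implies ii) by \ref{parity} and \ref{torsor}, applied to $V\oplus\R^m$. Statement ii) implies iii), since the parity of a structure is a homomorphism and $H^2(G,\C^*)$ is finite.

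Suppose that $G$ is not a reflection tower. If $G$ were tight, then \ref{short} would apply to all its non--trivial isotropy groups. So $G$ has a closed family. The last assertion of the theorem now follows from \ref{deform} with $\delta\in w_1^{d-2}Q$. This ideal has square zero and dimension $(d-1)^{m-1}$. For $d=3|G|$ the invariant forms of degree $d$ on $V_\C$ have no common non--trivial zero. By Bertini's theorem a general one has an isolated critical point. Taking it as $f_0$ shows that iii) fails.

For the corollary, the ``if'' part is ii). Conversely, $U\oplus U^*$ is the complexification of the real representation underlying $U$, so uniqueness makes that representation a reflection tower. In the notation of \ref{levels}, a non--trivial irreducible summand of a reflection tower factors through some $\Gamma_j$ and is Galois conjugate to $R_j$. It is therefore absolutely irreducible. So $U=V_\C$ for a real representation $V$. Since $V\oplus V$ is a reflection tower, so is $V$. \qed

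\section{Explicit examples}

\subsection{Coxeter groups and wreath products}
A finite Coxeter group acting on copies of its reflection representation is a reflection tower, since its isotropy groups are generated by reflections. For $S_n$ permuting $n$ copies of $\C^a$ we obtain uniqueness for every symmetric function with an isolated critical point. The symmetric powers of [K2] correspond to the functions $f(x_1)+\dots+f(x_n)$.

If $K\subset O(V)$ is a reflection tower and $V\neq 0$, then so is $K\wr S_n\subset O(V^n)$. Indeed, its isotropy groups are conjugate to products of groups $K_i\wr S_{n_i}$, where the $K_i$ are isotropy groups of $K$. If some $K_i$ is non--trivial, we take one of its isotypic reflections, placed in a single factor. Otherwise we take a transposition.

The full automorphism group of an irreducible root system is also a reflection tower. For $D_4$ it is $W(F_4)$. In the other types an isotropy group either contains a reflection, or meets the Weyl group trivially and has order at most two. This gives for instance $S_n\times\{\pm1\}$ on $\R^{n-1}$ for $n\geq3$, and $W(E_6)\times\{\pm1\}$ on $\R^6$.

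\subsection{Graded families}
Let $G$ have order at least $3$ and act freely on $V\setminus0$. Then $n=\dim V$ is even, and the triples of non--trivial elements form a closed family. Let $f_0$ be homogeneous of degree $d\geq 3$. The standard shift of [K1] gives $1_g$ the degree $(d-2)c(g)/2$, and $A^0$ is graded. For $m=n/2$ and
$$\delta=\lambda\,(w_1\cdots w_m)^{d-2},\qquad\lambda\in\C,$$
the structure $A(\delta)$ is graded as well. So the grading does not restore uniqueness in general.

The smallest example is $x^3+y^3+w^3$ with $\Z/3\Z$ generated by $g=\operatorname{diag}(\zeta,\zeta^2,1)$, where $\zeta=e^{2\pi i/3}$. Here $1_g^2=\lambda w1_{g^2}$ and $1_{g^2}^2=\lambda w1_g$, and $\lambda^2$ is an invariant of the structure.

\subsection{The conjecture of Basalaev, Takahashi and Werner}
Let $G$ be a subgroup of the group $G_f$ of diagonal symmetries of a polynomial $f$. The axioms for a $G$--twisted Jacobian algebra are given in [BTW, \S3.2]. They ask for a $G$--graded, twisted commutative algebra extending $J$ over which $\Omega'=\bigoplus_g\Omega_{f^g}$ is free of rank one, where $\Omega_{f^g}$ is the space of top forms on $\operatorname{Fix}(g)$ modulo $df$. The module structure must be compatible with the orbifold residue pairing. The product must be invariant under the polynomial automorphisms of $(f,G)$, and it must extend to all larger subgroups of $G_f$. Part (b) of the conjecture in [BTW, \S3.4] asserts that these axioms determine the $G$--invariant subalgebra up to isomorphism. An inhomogeneous deformation of the kind used in \ref{deform} disproves this.

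\subsubsection{Proposition}
{\em Let $f$ be a general cubic form in six variables and let $G=G_f\subset SL(6,\C)$. There are two $G$--twisted Jacobian algebras of $f$ whose invariant subalgebras are not isomorphic.}

\Proof
By [MM], the only linear symmetries of $f$ are the scalars $e,g,g^2$, where $g=\zeta$. Both twisted sectors are one--dimensional and even. Let $s\in J$ be the socle element of residue $1$. For $\lambda\in\C$ define a commutative product on $B_\lambda=J\oplus\C\xi\oplus\C\xi'$, graded by $e,g,g^2$, through
$$\m\xi=\m\xi'=0,\qquad \xi\xi'=s,\qquad \xi^2=\lambda\xi',\qquad \xi'^2=0 .$$
It is associative, since $\xi^3=\lambda s$ and every other product of three elements of $\m\cup\{\xi,\xi'\}$ involving $\xi$ or $\xi'$ vanishes in both bracketings.

Identify $B_\lambda$ with $\Omega'$ by sending $a\in J$ to $a\,dx_1\wedge\dots\wedge dx_6$ and $\xi,\xi'$ to the constant functions $1$ on the two fixed loci. The ages of $g$ and $g^2$ are $2$ and $4$. So the orbifold residue pairing of [BTW, \S3.1] becomes $3\eps(XY)$. The group $G$ fixes $\xi$, $\xi'$ and the constant term of each $a\in J$. This gives twisted commutativity and the compatibility with the pairing.

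A polynomial automorphism preserving $f$ fixes the origin, and its linear part lies in $G$. Its Jacobian determinant is therefore $1$, and if it normalizes $G$ then it centralizes $G$. So it preserves $\m$ and fixes $s$, $\xi$ and $\xi'$, and it respects the product. The extension axiom is empty as $G=G_f$.

Thus each $B_\lambda$ is a $G$--twisted Jacobian algebra. The ring $J^G$ lives in degrees $0,3,6$. The cube of the maximal ideal of $B_\lambda^G$ is therefore $\C\lambda s$, and $B_0^G\not\simeq B_1^G$. \qed

\begin{thebibliography}{BTW}

\bibitem[BI]{BI} A. Basalaev and A. Ionov, {\em Hochschild cohomology of Fermat type polynomials with non-abelian symmetries}, arXiv:2011.05937.

\bibitem[BT]{BT} A. Basalaev and A. Takahashi, {\em Hochschild cohomology and orbifold Jacobian algebras associated to invertible polynomials}, arXiv:1802.03912.

\bibitem[BTW]{BTW} A. Basalaev, A. Takahashi and E. Werner, {\em Orbifold Jacobian algebras for invertible polynomials}, arXiv:1608.08962.

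\bibitem[FG]{FG} B. Foster-Greenwood, {\em Comparing codimension and absolute length in complex reflection groups}, arXiv:1202.0266.

\bibitem[HLL]{HLL} W. He, S. Li and Y. Li, {\em G-twisted braces and orbifold Landau--Ginzburg models}, arXiv:1801.04560.

\bibitem[Hu]{Hu} J. E. Humphreys, {\em Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem[K1]{K1} R. M. Kaufmann, {\em Orbifolding Frobenius algebras}, Internat. J. Math. 14 (2003), 573--617, arXiv:math/0107163.

\bibitem[K2]{K2} R. M. Kaufmann, {\em Second quantized Frobenius algebras}, Comm. Math. Phys. 248 (2004), 33--83, arXiv:math/0206137.

\bibitem[K3]{K3} R. M. Kaufmann, {\em The algebra of discrete torsion}, J. Algebra 282 (2004), 232--259, arXiv:math/0208081.

\bibitem[LR]{LR} J. B. Lewis and V. Reiner, {\em Circuits and Hurwitz action in finite root systems}, New York J. Math. 22 (2016), 1457--1486, arXiv:1603.05969.

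\bibitem[MM]{MM} H. Matsumura and P. Monsky, {\em On the automorphisms of hypersurfaces}, J. Math. Kyoto Univ. 3 (1964), 347--361.

\bibitem[R]{R} M. Roberts, {\em Equivariant Milnor numbers and invariant Morse approximations}, J. London Math. Soc. (2) 31 (1985), 487--500.

\bibitem[Sc]{Sc} L. L. Scott, {\em Matrices and cohomology}, Ann. of Math. (2) 105 (1977), 473--492.

\bibitem[Sh]{Sh} D. Shklyarov, {\em On Hochschild invariants of Landau--Ginzburg orbifolds}, arXiv:1708.06030.

\bibitem[SW]{SW} A. V. Shepler and S. Witherspoon, {\em Finite groups acting linearly: Hochschild cohomology and the cup product}, arXiv:0911.0920.

\bibitem[T]{T} V. Turaev, {\em Homotopy field theory in dimension 2 and group-algebras}, arXiv:math/9910010.

\bibitem[Wa]{Wa} C. T. C. Wall, {\em A note on symmetry of singularities}, Bull. London Math. Soc. 12 (1980), 169--175.

\end{thebibliography}

\end{document}
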